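\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\MMM}{\mathfrak M}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Rate of convergence for the large sieve matrix]
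{The sharp error term for the moments of the large sieve matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N\asymp Q^2$, Boca and Radziwi\l\l\ evaluated the $\ell$th moment of the
normalized eigenvalues of the large sieve matrix with an error
$O(Q^{-\theta_\ell})$, where $\theta_\ell>0$ is small. We obtain an asymptotic
formula for this error. Up to $o(1/Q)$ it is an explicit positive multiple of
$E(Q)/N$, where $E(Q)$ is the remainder in the summatory function of Euler's
totient. Hence, for every $\ell$, each $\theta_\ell<1$ is admissible and
$\theta_\ell=1$ is not. The limiting moments are shown to be continuously
differentiable in $N/Q^2$. We also prove that the eigenvalue distribution
converges in Wasserstein distance at the rate $Q^{-2/3+\eps}$, and at the
essentially optimal rate $Q^{-1+\eps}$ in mean square over $Q$.
\end{abstract}

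\maketitle

\section{Introduction}

Write $\FF_Q$ for the set of fractions $\frac aq$ with $1\le a\le q\le Q$ and
$(a,q)=1$, and put
$$
E(Q):=|\FF_Q|-\frac{3}{\pi^2}Q^2=\sum_{q\le Q}\varphi(q)-\frac3{\pi^2}Q^2 .
$$
With $e(x)=e^{2\pi ix}$, the large sieve inequality
$$
\sum_{\theta\in\FF_Q}\Big|\sum_{n\le N}a(n)e(n\theta)\Big|^2
\le (N+Q^2-1)\sum_{n\le N}|a(n)|^2
$$
bounds the largest of the eigenvalues $\lambda_1\ge\dots\ge\lambda_N\ge0$ of
$A^\star A$, where $A=(e(n\theta))_{\theta\in\FF_Q,\,1\le n\le N}$. The whole
spectrum is recorded by the measure $\mu_{Q,N}$ and its moments,
$$
\mu_{Q,N}:=\frac1N\sum_{i\le N}\delta_{\lambda_i/N},\qquad
\MMM_\ell(Q):=\int_0^\infty t^\ell\,d\mu_{Q,N}(t).
$$
Throughout, $0<\gamma_1<\gamma_2$ are fixed and
$\gamma_1Q^2\le N\le\gamma_2Q^2$. Implied constants may depend on
$\ell,\gamma_1,\gamma_2$ and on an arbitrarily small $\eps>0$.

Ramar\'e \cite{Ra1,Ra2} computed the second moment and predicted that
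$\mu_{Q,N}$ has a limit $\mu_\alpha$ when $N/Q^2\to\alpha$. Boca and
Radziwi\l\l\ \cite{BR} confirmed this. Their main theorem says that the moments
$M_\ell(\alpha)$ of $\mu_\alpha$ are given by an absolutely convergent series,
that they are locally H\"older continuous with some exponent
$\kappa_\ell\in(0,1)$, and that
\begin{equation}\label{BRthm}
\MMM_\ell(Q)=M_\ell\Big(\frac N{Q^2}\Big)+O(Q^{-\theta_\ell})
\end{equation}
for some $\theta_\ell>0$. The exponents produced in \cite{BR} decay like a
power of $1/\ell$. For $\ell=2$ the error is $O(Q^{-1}\log^3Q)$, see
\cite[Section 2]{BR}. For a general smooth test function the rate indicated in
\cite{BR} is a small negative power of $\log Q$.

In this paper we find the true size of the error in \eqref{BRthm} for all
$\ell$.

\begin{cor}\label{Cmain}
Let $\ell\ge2$. For any choice of $N=N(Q)$ in the above range, the difference
$\MMM_\ell(Q)-M_\ell(N/Q^2)$ is
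$$
O\big(Q^{-1}(\log Q)^{2/3}(\log\log Q)^{4/3}\big)\quad\text{and}\quad
\Omega_\pm\big(Q^{-1}\sqrt{\log\log Q}\big).
$$
Thus \eqref{BRthm} holds if and only if $\theta_\ell<1$. On the other hand,
\begin{equation}\label{renorm}
\MMM_\ell(Q)=M_\ell\Big(\frac{3N}{\pi^2|\FF_Q|}\Big)
+O\big(Q^{-1}e^{-\sqrt{\log Q}}\big).
\end{equation}
\end{cor}

In particular, for the square matrices $N=|\FF_Q|$ studied numerically in
\cite{Ra2,BR}, every moment is within $o(1/Q)$ of its limit. The corollary
comes from a formula with two main terms.

\begin{theorem}\label{main}
Let $\ell\ge2$.

{\rm (i)} The function $M_\ell$ is continuously differentiable on $(0,\infty)$,
its derivative is locally H\"older continuous with every exponent less than
$1$, and
$$
C_\ell(\alpha):=-\frac{\pi^2}{3}\alpha^2M_\ell'(\alpha)\ge1 .
$$

{\rm (ii)} There is $c_\ell>0$ such that, uniformly for
$\alpha=N/Q^2\in[\gamma_1,\gamma_2]$,
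$$
\MMM_\ell(Q)=M_\ell(\alpha)+C_\ell(\alpha)\frac{E(Q)}N
+O\bigg(\frac1Q\exp\Big(-c_\ell\frac{(\log Q)^{3/5}}{(\log\log Q)^{1/5}}\Big)\bigg).
$$

{\rm (iii)} If $\zeta(s)$ has no zeros in a half-plane $\Re s>\Theta$ with
$\Theta<1$, then the remainder in {\rm (ii)} is $O(Q^{-1-\eta_\ell})$ for some
$\eta_\ell=\eta_\ell(\Theta)>0$.
\end{theorem}

\begin{remark}
By (i) one may take $\kappa_\ell=1$. The proof gives $C_\ell$ as an absolutely
convergent series, see \eqref{IJ} and \eqref{identify}. For example,
$$
C_2(\alpha)=1+4\sum_{L\ge1}\frac{\varphi(L)}L
\int_0^1\Big(\frac{\sin(\pi\alpha L/t)}{\pi\alpha L/t}\Big)^2dt .
$$
The hypothesis of (iii), with $\Theta=7/8$, is asserted in the recent preprint
\cite{OAI}. Nothing proved here depends on that preprint.
\end{remark}

\begin{proof}[Deduction of Corollary \ref{Cmain}]
Walfisz \cite{Wa} proved $E(Q)\ll Q(\log Q)^{2/3}(\log\log Q)^{4/3}$, and
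Montgomery \cite{Mo} proved $E(Q)=\Omega_\pm(Q\sqrt{\log\log Q})$. Since
$1\le C_\ell\ll1$, the first assertion follows. Next,
$$
\alpha^*:=\frac{3N}{\pi^2|\FF_Q|}
=\alpha-\frac{\pi^2\alpha^2}{3}\cdot\frac{E(Q)}N+O(Q^{-2+\eps}).
$$
By (i), $M_\ell(\alpha^*)=M_\ell(\alpha)+C_\ell(\alpha)E(Q)/N+O(Q^{-2+\eps})$,
and (ii) gives \eqref{renorm}.
\end{proof}

Theorem \ref{main} is not uniform in $\ell$, so we treat the measure itself by
a different method. The Wasserstein distance between probability measures on
$[0,\infty)$ is
$$
W(\mu,\nu):=\int_0^\infty|\mu(t,\infty)-\nu(t,\infty)|\,dt .
$$
It equals the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over all $1$-Lipschitz
functions $f$.

\begin{theorem}\label{wass}
{\rm (i)} We have $W(\mu_{Q,N},\mu_{N/Q^2})\ll Q^{-2/3+\eps}$.

{\rm (ii)} For $\alpha\in[\gamma_1,\gamma_2]$ and large $X$,
$$
X^{-2}\ll\frac1X\sum_{X<Q\le2X}
W\big(\mu_{Q,\lceil\alpha Q^2\rceil},\mu_\alpha\big)^2\ll X^{-2+\eps}.
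$$
\end{theorem}

So the rate $Q^{-1+\eps}$ holds for almost all $Q$, simultaneously for all
Lipschitz test functions. We have not been able to prove this for every $Q$,
and leave it as an open problem.

\subsection{Outline of the proofs and plan of the paper}

In Section \ref{unfold} we write $\MMM_\ell(Q)$ exactly, with no smoothing, as a
sum over $\mathrm{SL}_2(\Z)$-orbits of $\ell$-tuples of primitive vectors. Each
orbit contributes an oscillatory sum over the lattice points of a polygon. This
is a symmetric form of the parametrization of Boca and Zaharescu \cite{BZ},
which is also used in \cite{BR}; see \cite{AC,Ma} for its geometric meaning. In
\cite{BZ} the test function has compact support, finitely many orbits occur,
and the error is $O(Q^{-1}\log Q)$. Here the kernel is $\sin(\pi x)/\pi x$, and
lattices of covolume as large as $Q$ matter.

Section \ref{mainterms} counts the orbits, using as a basis the two vectors of
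largest determinant. Section \ref{single} evaluates the sum attached to one
orbit. One-dimensional estimates for exponential sums just reach the size of
the second main term. To get below it we show that the phase is either small or
non-degenerate in most directions, because it has only simple poles. Theorem
\ref{main} is completed in Section \ref{asymptotic}.

Section \ref{distribution} proves Theorem \ref{wass}. We compare $A^\star A$
with finite Gram matrices, as is customary for an integrated density of states,
and use the low rank approximation of $1/(x-x')$ familiar from the fast
multipole method. The contribution of blocks of length $L$ then has size about
$1/L$ and variation about $L$. The mean square error of a Riemann sum is
controlled by the product of these two quantities.

\section{Unfolding of $\MMM_\ell(Q)$}\label{unfold}

Put $s(x)=\sin(\pi x)/\pi x$, with $s(0)=1$. Indices $i$ are read modulo $\ell$.

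\begin{lemma}\label{exact}
We have, with absolute convergence,
\begin{equation}\label{exacteq}
N\MMM_\ell(Q)=\sum_{\theta_1\in\FF_Q}\ \sum_{\theta_2,\dots,\theta_\ell\in\FF_Q+\Z}
\ \prod_{i=1}^\ell s\big(N(\theta_i-\theta_{i+1})\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $D_u(x)=\frac1N\sum e((n+u)x)$, summed over the $N$ integers $n$ with
$-N/2<n+u\le N/2$. For each real $u$ the matrix
$(D_u(\theta-\theta'))_{\theta,\theta'\in\FF_Q}$ is conjugate to $AA^\star/N$ by
a diagonal unitary matrix. So the trace of its $\ell$th power is
$N\MMM_\ell(Q)$. The function $u\mapsto D_u(x)$ is bounded and $1$-periodic, and
$$
\int_0^1D_u(x)e(mu)\,du=\frac1N\int_{-N/2}^{N/2}e(\xi(x+m))\,d\xi=s(N(x+m)).
$$
These coefficients are $p$-summable for all $p>1$. By Parseval's formula and
Young's inequality,
$$
\int_0^1\prod_iD_u(\theta_i-\theta_{i+1})\,du
=\sum_{m_1+\dots+m_\ell=0}\ \prod_is\big(N(\theta_i-\theta_{i+1}+m_i)\big),
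$$
the series converging absolutely. Write $m_i=n_i-n_{i+1}$ with $n_1=0$, and sum
over $\theta_1,\dots,\theta_\ell\in\FF_Q$.
\end{proof}

\subsection{Grouping into orbits}
A \emph{cycle} is a tuple $\vv=(v_1,\dots,v_\ell)$ of primitive column vectors
in $\Z^2$, not all parallel. Let $\VV$ be a set of representatives for the
cycles modulo $\mathrm{SL}_2(\Z)$, which acts freely. For a row vector
$w\in\R^2$ set
$$
F_\vv(w)=\prod_{i=1}^\ell s\Big(\frac{\alpha\det(v_i,v_{i+1})}{(wv_i)(wv_{i+1})}\Big)
\quad\text{if $0<wv_i\le1$ for all $i$,}
$$
and $F_\vv(w)=0$ otherwise.

Take $\alpha=N/Q^2$. The constant tuples in \eqref{exacteq} contribute
$|\FF_Q|$. For any other tuple $\theta_i=a_i/q_i$ we have
$(a_i,q_i)^T=\gamma v_i$ with unique $\vv\in\VV$ and
$\gamma\in\mathrm{SL}_2(\Z)$. The class of the tuple modulo integer translations
corresponds to the bottom row $w$ of $\gamma$. This is a primitive vector with
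$q_i=wv_i$, and the summand is $F_\vv(w/Q)$. M\"obius inversion gives
\begin{equation}\label{mobius}
N\MMM_\ell(Q)=|\FF_Q|+\sum_{m\le Q}\mu(m)S\Big(\frac Qm\Big),\qquad
S(X):=\sum_{\vv\in\VV}\sum_{w\in\Z^2}F_\vv\Big(\frac wX\Big).
\end{equation}
The series $S(X)$ converges absolutely by Lemma \ref{counting} below.

\subsection{Choice of coordinates}
The \emph{level} of $\vv$ is $L=L(\vv)=\max_{i,i'}|\det(v_i,v_{i'})|$. In each
orbit fix $j,k$ with $\det(v_j,v_k)=L$, and choose the representative with
$v_j=(1,0)^T$ and $v_k=(a,L)^T$, where $0\le a<L$. Let $B$ be the matrix with
columns $v_j,v_k$. The substitution $y=wB$ carries $\Z^2$ to the lattice
$$
\Lambda=\Lambda_{L,a}=\{(m,n)\in\Z^2:n\equiv am\bmod L\}
$$
of covolume $L$. Let $b_1,b_2$ be a reduced basis of $\Lambda$ and put
$Y=\sqrt L/|b_1|$. Then $Y\gg1$ and $|b_2|\asymp Y\sqrt L$.

Write $B^{-1}v_i=r_iu_i$ with $r_i>0$ and $|u_i|=1$. Cramer's rule and the
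maximality of $L$ give $r_i\le\sqrt2$. Hence
\begin{equation}\label{sep}
|\det(u_i,u_{i'})|=\frac{|\det(v_i,v_{i'})|}{Lr_ir_{i'}}\ge\frac1{2L}
\qquad\text{unless }v_i=\pm v_{i'}.
\end{equation}
Put
$$
z_i=yu_i,\qquad T_i=L\det(u_i,u_{i+1}),\qquad
\omega=\prod_{i=1}^\ell\frac1{1+|T_i|}.
$$
Then $F_\vv(w)=\mathbf 1_P(y)G_\alpha(y)$, where
$$
P=\{y:0<r_iz_i\le1\text{ for all }i\}\subset(0,1]^2,\qquad
G_\alpha(y)=\prod_{i=1}^\ell s\Big(\frac{\alpha T_i}{z_iz_{i+1}}\Big).
$$
On $P$ we have $z_i\le\sqrt2$. As $|T_i|\le L$ and
$xs'(x)=\cos\pi x-s(x)\ll1$, it follows that
\begin{equation}\label{Gbound}
G_\alpha(y)\ll\omega,\qquad \alpha\,\partial_\alpha G_\alpha(y)\ll L\omega
\qquad(y\in P,\ \alpha\ge\gamma_1).
\end{equation}

\section{Analysis of the two main terms}\label{mainterms}

\begin{lemma}\label{counting}
For $L\ge1$ and $X>0$,
$$
\sum_{\substack{\vv\in\VV\\L(\vv)=L}}\omega Y^2\ll L^{-1+\eps},\qquad
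\sum_{\substack{\vv\in\VV\\L(\vv)=L}}\ \sum_{w\in\Z^2}\Big|F_\vv\Big(\frac wX\Big)\Big|
\ll X^2L^{-2+\eps}.
$$
\end{lemma}

\begin{proof}
Fix $a,j,k$. Each $v_i$ is determined by $u_i$. By the computation in
\eqref{sep}, the possible values of $\pm u_i$ form a $\frac1{2L}$-separated set
for the metric $d(u,u')=|\det(u,u')|$ on the projective line. Hence
$\sum_{u'}(1+Ld(u,u'))^{-1}\ll\log2L$ for every $u$.

Since $d(u_j,u_k)=1$, each of the two arcs of $\Z/\ell\Z$ joining $j$ to $k$
contains a step with $|T_i|\ge L/\ell$. These two steps contribute $O(L^{-2})$ to
$\omega$. Deleting them leaves two paths, one through $j$ and one through $k$.
We sum over the other vertices one at a time, starting from the ends of the
paths. For fixed $L$ and $a$ this gives
\begin{equation}\label{fixeda}
\sum\omega\ll L^{-2}(\log2L)^{\ell-2}.
\end{equation}

A point $(m,n)$ with $\gcd(m,L)=g$ lies in $\Lambda_{L,a}$ for at most $g$ values
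of $a$, and for none unless $g\mid n$. Therefore
\begin{equation}\label{avga}
\sum_a\#\{y\in\Lambda_{L,a}:0<|y|\le t\}\ll\sum_{g\mid L}g\Big(\frac tg\Big)^2
\ll t^2L^\eps .
\end{equation}
Splitting the range $1\le|b_1|\ll\sqrt L$ dyadically, we get
$\sum_aY^2\ll L^{1+\eps}$. With \eqref{fixeda} this is the first bound. The
second follows from \eqref{Gbound}, \eqref{fixeda} and \eqref{avga} with $t=2X$.
\end{proof}

Let $\varsigma$ be the measure on the outer boundary
$\{y\in P:\max_ir_iz_i=1\}$ for which area on the cone over $P$ is
$r\,dr\,d\varsigma$. Its mass is $2\operatorname{area}(P)\le2$. Define
\begin{equation}\label{IJ}
I_\vv(\alpha)=\frac1L\int_PG_\alpha\,dy,\quad
J_\vv(\alpha)=\frac1L\int G_\alpha\,d\varsigma,\qquad
I=\sum_{\vv\in\VV}I_\vv,\quad J=\sum_{\vv\in\VV}J_\vv .
\end{equation}

\begin{proposition}\label{regular}
The series $I$ and $J$ converge absolutely and uniformly on
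$[\gamma_1,\infty)$, and the levels above $L_0$ contribute $O(L_0^{-1+\eps})$.
The function $J$ is H\"older continuous there with every exponent $\kappa<1$,
and
\begin{equation}\label{IfromJ}
I(\alpha)=\frac\alpha2\int_\alpha^\infty J(\beta)\,\frac{d\beta}{\beta^2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Gbound} we have $I_\vv,J_\vv\ll\omega/L$ and
$$
J_\vv(\alpha)-J_\vv(\beta)\ll\omega\min\{L^{-1},|\alpha-\beta|\}
\le\omega L^{\kappa-1}|\alpha-\beta|^\kappa .
$$
These bounds are summed using Lemma \ref{counting}. Since
$G_\alpha(ry)=G_{\alpha/r^2}(y)$, we have
$I_\vv(\alpha)=\int_0^1J_\vv(\alpha/r^2)\,r\,dr$, which gives \eqref{IfromJ}.
\end{proof}

\section{The lattice sum attached to one cycle}\label{single}

Let $\psi(x)=x-\lfloor x\rfloor-\frac12$. This section is devoted to the
following estimate. By Lemma \ref{counting}, the factor $\omega Y^2$ will cost
only $X^\eps$ after summation over $\vv$.

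\begin{proposition}\label{key}
There is $\delta=\delta_\ell\in(0,\frac12)$ such that, for
$\alpha\in[\gamma_1,\gamma_2]$, $X\ge1$ and every $\vv\in\VV$ of level $L\le X^2$,
$$
\sum_{w\in\Z^2}F_\vv\Big(\frac wX\Big)
=X^2I_\vv-\psi(X)XJ_\vv+O(\omega Y^2X^{1-\delta}).
$$
\end{proposition}

We may suppose that $X$ is large and $P\ne\emptyset$. Put $R=X/\sqrt L\ge1$. We
use the coordinates $y=(t_1b_1+t_2b_2)/X$, in which $X^{-1}\Lambda$ becomes
$\Z^2$ and $dt=R^2dy$. On $P$ we have
$$
t_1\ll R_1:=RY,\qquad t_2\ll R_2:=R/Y .
$$
If $Y>R$, then every term in the proposition is $O(\omega Y^2)$. So we assume
$R_2\ge1$.

If $T_i=0$, then $v_i=v_{i+1}$ because $P\ne\emptyset$. Deleting one of these
two entries does not change $P$, $G_\alpha$ or $\omega$. After decreasing $\ell$
we may therefore assume, by \eqref{sep}, that $|T_i|\ge\frac12$ for all $i$.
Expanding the sines, we write $G_\alpha$ as a linear combination, with
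coefficients $O(\omega)$, of the $2^\ell$ functions $\Pi^2e(\Phi)$, where
$$
\Pi=z_1\cdots z_\ell,\qquad \Phi=\frac{\alpha L}2\phi,\qquad
\phi=\sum_{i=1}^\ell\pm\frac{\det(u_i,u_{i+1})}{z_iz_{i+1}}=\frac H\Pi .
$$
Here $H$ is a binary form of degree $\ell-2$. We write $\|H\|$ for the Euclidean
norm of its coefficients, so $\|H\|\ll1$. For bounded $y$, the derivatives of
order $m$ satisfy
\begin{equation}\label{derivs}
\partial^m\phi\ll_m\|H\|\,|\Pi|^{-m-1}.
\end{equation}

Call a set \emph{tame} if it is a Boolean combination of $O(1)$ polynomial
inequalities of degree $O(1)$. Such a set meets each line in $O(1)$ intervals.
Call $h:P\to\R$ a \emph{weight} if $h\ll1$ and $h$ has variation $O(1)$ on each
line. Bounded monotone functions of rational functions of bounded degree are
weights, and so are products of $O(1)$ weights. Put
$$
\DD(h)=\sum_{y\in P\cap X^{-1}\Lambda}(h\Pi^2e(\Phi))(y)-R^2\int_Ph\Pi^2e(\Phi)\,dy .
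$$
We need two lemmas. The first uses only the homogeneity of $\Phi$.

\begin{lemma}\label{robust}
Let $0<\rho_0\ll1$ and $0<\nu\ll1$. Suppose that the weight $h$ vanishes where
$\Pi>\rho_0$, and also outside a tame cone of angular measure at most $\nu$. Then
$$
\DD(h)\ll Y^2X^\eps\Big(1+\rho_0R+\min\big\{\rho_0X\sqrt{\nu\|H\|},\ L\sqrt R\big\}\Big).
$$
\end{lemma}

\begin{proof}
Suppose first that $f'$ is monotone and $|f'|\le K$ on an interval, that $g$ has
supremum and variation $O(1)$ there, and that $0<\eta\le\frac14$. On this
interval,
\begin{equation}\label{oneD}
\sum_ng(n)e(f(n))-\int g\,e(f)\ll1+\frac K\eta
+\operatorname{meas}\{t:\operatorname{dist}(f'(t),\Z\setminus\{0\})\le\eta\}.
\end{equation}
To see this, remove $g$ by partial summation. The part where $|f'|<\frac34$
contributes $O(1)$ by van der Corput's lemma \cite[Lemma 4.8]{Ti}. If
$K<\frac34$ there is nothing else. Otherwise the rest consists of $O(K)$
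intervals of two kinds. Where $f'$ is at distance at least $\eta$ from $\Z$, the
sum is $O(1/\eta)$ by the Kusmin--Landau inequality \cite[Theorem 2.1]{GK} and
the integral is $O(1)$. On the others we estimate trivially. This proves
\eqref{oneD}.

The region $\Pi\le2/X$ contributes $O(1)$ to $\DD(h)$. For dyadic $\rho$ with
$1/X\le\rho\le\rho_0$, let $\Omega$ be the part of $P$ in the given cone where
$\rho<\Pi\le2\rho$. Denote its contribution by $\rho^2\DD_\rho$. By
\eqref{derivs}, $|\nabla\Phi|\le V$ on $\Omega$ with
$V\asymp L\|H\|\rho^{-2}$. So $|\partial\Phi/\partial t_i|\le K_i$ with
$K_i\asymp V/R_i$. We use
$$
\sum_{t_1,t_2}-\iint dt
=\sum_{t_2}\Big(\sum_{t_1}-\int dt_1\Big)+\int\Big(\sum_{t_2}-\int dt_2\Big)dt_1 .
$$
Each line meets $\Omega$ in $O(1)$ intervals on which the derivative of $\Phi$ is
monotone, so \eqref{oneD} applies to both brackets. In particular
\begin{equation}\label{nores}
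\DD_\rho\ll RY\qquad\text{if }V\le cR/Y,
\end{equation}
where $c>0$ is a small constant.

In general, let $\Omega_i\subset\Omega$ be the set where
$\partial\Phi/\partial t_i$ is within $\eta$ of a nonzero integer. This
derivative is homogeneous of degree $-3$. On a ray it is therefore within $\eta$
of $n\ne0$ on a set of logarithmic measure $O(\eta/|n|)$. Hence $\Omega_i$ has
area $O(R^2\nu\eta\log X)$ in the $t$-plane. Moreover $\Omega_1$ is a union of
$O(K_1)$ tame sets. Counting the integers $t_2$ for fixed $t_1$, we see that the
total length of its sections at integers $t_2$ exceeds its area by at most
$O(R_1K_1)=O(V)$. We obtain
$$
\DD_\rho\ll RY+\frac{VY^2}\eta+R^2\nu\eta\log X .
$$
Take $\eta=YR^{-1}\sqrt{V/\nu}$ if this is at most $\frac14$. If it is not, use
the trivial bound $\DD_\rho\ll R^2\nu+RY$. In both cases
$$
\DD_\rho\ll RY+RY\sqrt{\nu V}\log X .
$$
When \eqref{nores} does not apply, we also have $RY\sqrt V\ll Y^{3/2}V\sqrt R$.
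Multiply by $\rho^2$, sum over $\rho$, and recall that $R\sqrt L=X$.
\end{proof}

For a unit vector $b$, define the binary form $\NN$ of degree $n=11\ell-15$ by
\begin{equation}\label{defN}
\phi\cdot\det(\nabla^2\phi)\cdot\partial_b^3\phi=\frac{\NN}{\Pi^{11}} .
\end{equation}

\begin{lemma}\label{nondeg}
There is $k_0=k_0(\ell)\ge1$ such that $\|\NN\|\gg\|H\|^{k_0}$ for all unit
vectors $u_1,\dots,u_\ell,b$ and all choices of signs.
\end{lemma}

\begin{proof}
Suppose that $H\ne0$. Each nonzero summand of $\phi$ has simple poles on two
distinct lines. So the reduced denominator of $\phi$ is a product of pairwise
non-proportional real linear forms. There are at least two of them, since $\phi$
has degree $-2$. Choose one, $p$, with $p(b)\ne0$, and complete it to linear
coordinates $(p,q)$. Near $(0,1)$ the function $\phi$ is $c/(pq)$ plus a regular
function, with $c\ne0$. As $p\to0$, the Hessian determinant in these coordinates
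is asymptotic to $3c^2(pq)^{-4}$, and $\partial_b^3\phi$ has a pole of order $4$.
Hence $\NN\ne0$.

The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} states that if $f,g$
are continuous semialgebraic functions on a compact semialgebraic set, and $g$
vanishes wherever $f$ does, then $|g|^{k_0}\ll|f|$ for some $k_0$. The
coefficients of $H$ and $\NN$ are polynomials on $(S^1)^{\ell+1}$, so we may take
$f=\|\NN\|$ and $g=\|H\|$.
\end{proof}

We now prove Proposition \ref{key}. Fix a smooth non-decreasing function $\chi$
with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\subsection{The case $L\le X^{1/10}$}
Let $\rho_0=X^{-1/10}$, and multiply $G_\alpha$ by $\chi(\Pi/\rho_0)$ in the
lattice sum, in $I_\vv$ and in $J_\vv$. By Lemma \ref{robust}, the lattice sum
minus $X^2I_\vv$ changes by $O(\omega Y^2X^{9/10+\eps})$. The term $XJ_\vv$
changes by $O(\omega\rho_0^2X)$.

Divide $P$ into $O(1)$ triangles with a vertex at $0$, on each of which
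$\max_iwv_i$ is a single form $wv_i$. Points on a common side are counted with
weight $\frac12$. On the two sides of the cone the summand vanishes. In one
triangle write $w=me_1+de_2$, where $e_1,e_2$ is a basis of $\Z^2$ with
$e_1v_i=0$ and $e_2v_i=1$. The triangle dilated by $X$ is
$$
0<d\le X,\qquad x_1d\le m\le x_2d .
$$
We have $|e_1v_{i'}|=|\det(v_i,v_{i'})|\le L$ for all $i'$. Hence $x_1,x_2$ are
rationals with denominators at most $L$, and $1\le|e_1B|\ll L$. Choosing $e_2$ so
that $0\le x_1<1$, we get $x_2\ll1$ and $|e_2B|\ll L$. By \eqref{derivs}, the
derivatives of order $r\le2$ of the summand $g(m,d)$ are $O(\omega(Z/X)^r)$, where
$Z=L^2\rho_0^{-2}\le X^{2/5}$.

Let $\psi_0$ be equal to $\psi$ off $\Z$ and to $0$ on $\Z$. By the
Euler--Maclaurin formula the sum over $m$ is
$$
g^*(d)+\psi_0(x_1d)g(x_1d,d)-\psi_0(x_2d)g(x_2d,d)+O(\omega Z^2/X),
$$
where $g^*(d)=d\int_{x_1}^{x_2}g(xd,d)\,dx$. The sequences $\psi_0(x_1d)$ and
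$\psi_0(x_2d)$ are odd and have period at most $L$. So their terms contribute
$O(\omega LZ)$ to the sum over $d$, by partial summation. A second use of the
Euler--Maclaurin formula gives
$$
\sum_{d\le X}g^*(d)=\int_0^Xg^*(u)\,du-\psi(X)g^*(X)+O(\omega Z^2).
$$
Summed over the triangles, the integrals give the modified $X^2I_\vv$ and the
values $g^*(X)$ give the modified $XJ_\vv$. As $Z^2\le X^{4/5}$, this case is
complete.

\subsection{The case $X^{1/10}<L\le X^{3/5}$}
From now on $XJ_\vv\ll\omega X^{9/10}$, so it suffices to prove
$\DD(1)\ll Y^2X^{1-\delta}$. In the present range $R$ and
$L\sqrt R=L^{3/4}X^{1/2}$ are both at most $X^{19/20}$, and Lemma \ref{robust}
applies.

\subsection{Removing the degenerate directions when $L>X^{3/5}$}
Here $R\le X^{7/10}$. Let $\kappa>0$ be a small constant. If
$\|H\|\le X^{-\kappa/k_0}$, then Lemma \ref{robust} gives
$\DD(1)\ll Y^2X^{1-\kappa/(2k_0)+\eps}$. Otherwise take $b=b_1/|b_1|$ in
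\eqref{defN}, so that $\|\NN\|\gg X^{-\kappa}$ by Lemma \ref{nondeg}. By the
Remez inequality, the unit vectors with $|\NN|\le2X^{-2\kappa}$ then have measure
$O(X^{-\kappa/n})$. Put
$$
h(y)=\chi(X^\kappa\Pi)\,\chi\big(X^{4\kappa}\NN(y)^2|y|^{-2n}\big)
$$
on the cone where all $z_i>0$, and $h=0$ elsewhere. Applying Lemma \ref{robust}
once for each factor, we find
$$
\DD(1-h)\ll Y^2X^\eps\big(X^{7/10}+X^{1-\kappa}+X^{1-\kappa/(2n)}\big).
$$

For $|y|\le4$, the support of $h$ lies in the tame set where
$\Pi\ge X^{-\kappa}$ and $|\NN|\ge X^{-2\kappa}|y|^n$. There
$|y|^\ell\ge\Pi\ge X^{-\kappa}$, so $|\NN|\ge X^{-13\kappa}$. By \eqref{derivs}
and \eqref{defN}, on that set
\begin{equation}\label{good}
|\phi|,\quad|\det\nabla^2\phi|,\quad|\partial_b^3\phi|
\quad\text{all lie between }X^{-O(\kappa)}\text{ and }X^{O(\kappa)} .
\end{equation}
Also, the derivatives of order $m\ge1$ of $\phi$ and $h$ are
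$O_m(X^{O(\kappa m)})$.

Along a ray, $|\partial_r\Phi|=2|\Phi|/r\ge LX^{-O(\kappa)}$ and this derivative
is monotone. By the first derivative test \cite[Lemma 4.2]{Ti}, the integral
term of $\DD(h)$ is $\ll R^2L^{-1}X^{O(\kappa)}\ll X^{4/5+O(\kappa)}$. It remains
to bound
$$
\Sigma=\sum_{y\in P\cap X^{-1}\Lambda}(h\Pi^2e(\Phi))(y).
$$

\subsection{The case $X^{3/5}<L\le X^{9/10}$}
The function $g=h\Pi^2(1-\chi(|y|/2))$ is smooth, is supported in $|y|\le4$, and
equals $h\Pi^2$ on $P$. On $X^{-1}\Lambda$ the forms $q_i=Xr_iz_i$ take integer
values. We detect each condition $1\le q_i\le X$ by
$\int_0^1\sum_{1\le m\le X}e(\vartheta(q_i-m))\,d\vartheta$. Poisson summation
then gives
$$
\Sigma\ll(\log X)^\ell R^2\sup_{\xi_0\in\R^2}\sum_{\xi\in\xi_0+X\Lambda^*}|\mathcal K(\xi)|,
\qquad \mathcal K(\xi)=\int g(y)e(\Phi(y)-\xi\cdot y)\,dy .
$$
By repeated integration by parts, the frequencies $|\xi|>LX^{C\kappa}$ contribute
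$O(1)$ if $C$ is a large constant.

For all $\xi$ we have $\mathcal K(\xi)\ll L^{-1}X^{O(\kappa)}$. Indeed, by
\eqref{good} we can split $g$ smoothly into $X^{O(\kappa)}$ pieces $g_0$, each
supported in a disc of radius $X^{-O(\kappa)}$ on which
$|\nabla\Phi(y+t)-\nabla\Phi(y)|\ge L|t|X^{-O(\kappa)}$. The squared modulus of
the integral of one piece is at most
$$
\int\Big|\int g_0(y+t)g_0(y)e\big(\Phi(y+t)-\Phi(y)\big)dy\Big|\,dt
\ll X^{O(\kappa)}\int_{\R^2}\frac{dt}{(1+L|t|)^3}\ll\frac{X^{O(\kappa)}}{L^2},
$$
after three integrations by parts in $y$.

The lattice $X\Lambda^*$ is a rotation of $(X/L)\Lambda$, so its successive minima
are $\asymp R/Y$ and $\asymp RY$. Counting the frequencies we obtain
$$
\Sigma\ll X^{O(\kappa)}\frac{R^2}L\Big(1+\frac{LY}R+\frac{L^2}{R^2}\Big)
=X^{O(\kappa)}\Big(\frac{X^2}{L^2}+RY+L\Big)\ll YX^{9/10+O(\kappa)} .
$$

\subsection{The case $L>X^{9/10}$}
The third derivative test \cite[Theorem 5.11]{Ti} states that if
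$\lambda\le|f'''|\le\beta\lambda$ on an interval of length $U\ge1$, then
$\sum e(f(m))\ll\beta^{1/2}U\lambda^{1/6}+U^{1/2}\lambda^{-1/6}$. For each of the
$O(R_2)$ values of $t_2$, the sum over $t_1$ runs over $O(1)$ intervals of length
$O(R_1)$. By \eqref{good}, $|\partial^3\Phi/\partial t_1^3|$ is within a factor
$X^{O(\kappa)}$ of $LR_1^{-3}$ on these. Partial summation and $R_1\gg R$ give
\begin{align*}
\Sigma&\ll X^{O(\kappa)}R_1R_2\big(L^{1/6}R_1^{-1/2}+L^{-1/6}\big)\\
&\ll X^{O(\kappa)}\big(X^{3/2}L^{-7/12}+X^2L^{-7/6}\big)\ll X^{39/40+O(\kappa)} .
\end{align*}
For $\kappa$ small enough, every case has saved a power of $X$ that depends only
on $\ell$. This proves Proposition \ref{key}.

\section{The asymptotic formula for the moments}\label{asymptotic}

\subsection{Summing over cycles}
We sum Proposition \ref{key} over the levels $L\le X^2$ by Lemma \ref{counting}.
The higher levels contribute $O(X^\eps)$ to both sides, by Lemma \ref{counting}
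and Proposition \ref{regular}. After halving $\delta$ we get
$$
S(X)=X^2I-\psi(X)XJ+O(X^{1-\delta})\qquad(X\ge1).
$$
Since $\sum_{d\le X}d=\frac12X^2-\psi(X)X+O(1)$, this says that
$$
\mathcal R(X):=S(X)-J\sum_{d\le X}d-\Big(I-\frac J2\Big)X^2\ll X^{1-\delta}.
$$
We have $\sum_{md\le Q}\mu(m)d=|\FF_Q|$, so \eqref{mobius} becomes
\begin{equation}\label{almost}
N\MMM_\ell(Q)=(1+J)|\FF_Q|+\Big(I-\frac J2\Big)Q^2\sum_{m\le Q}\frac{\mu(m)}{m^2}
+\sum_{m\le Q}\mu(m)\mathcal R\Big(\frac Qm\Big).
\end{equation}

\subsection{Cancellation from the M\"obius function}
Let $\varrho\in[1/Q,1]$ be such that $\sum_{m\le x}\mu(m)\ll\varrho\max\{x,Q\}$ for
all $x$. The Vinogradov--Korobov bound \cite{Wa} allows
$$
\varrho=\exp\big(-c(\log Q)^{3/5}(\log\log Q)^{-1/5}\big).
$$
A zero-free half-plane $\Re s>\Theta$ gives
$\sum_{m\le x}\mu(m)\ll x^{\Theta+\eps}$, and so allows
$\varrho=Q^{(\Theta-1)/2}$. By partial summation,
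$\sum_{m\le Q}\mu(m)m^{-2}=6/\pi^2+O(\varrho/Q)$.

Put $U=\varrho^{-1/10}$. The terms $m\le Q/U$ in the last sum of \eqref{almost}
contribute $O(QU^{-\delta})$. In the other terms we delete from $S$ the cycles of
level above $U^2$. By Lemma \ref{counting} this costs
$$
\ll\sum_{m>Q/U}(Q/m)^2U^{-2+\eps}\ll QU^{-1+\eps}.
$$
For each remaining cycle, at most $U^2$ vectors $w$ occur while $1\le X\le U$. By
\eqref{Gbound}, the function $X\mapsto F_\vv(w/X)$ has one jump of size
$O(\omega)$, and elsewhere its derivative is $O(L\omega/X)$. By Lemma
\ref{counting}, the truncated $\mathcal R$ therefore has supremum and variation
$O(U^5)$ on $[1,U]$. Partial summation bounds its sum against $\mu(m)$ by
$O(U^5\varrho Q)=O(\varrho^{1/2}Q)$. Altogether,
\begin{equation}\label{final}
N\MMM_\ell(Q)=\frac6{\pi^2}\Big(I(\alpha)+\frac12\Big)Q^2
+\big(1+J(\alpha)\big)E(Q)+O(Q\varrho^{\delta/10}).
\end{equation}

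\subsection{Identifying the coefficients}
Let $Q\to\infty$ with $N/Q^2\to\alpha$. From \eqref{final} and \eqref{IfromJ},
\begin{equation}\label{identify}
M_\ell(\alpha)=\frac6{\pi^2\alpha}\Big(I(\alpha)+\frac12\Big)
=\frac3{\pi^2}\int_\alpha^\infty\frac{1+J(\beta)}{\beta^2}\,d\beta,
\qquad\text{so}\quad C_\ell=1+J .
\end{equation}
Parts (ii) and (iii) of Theorem \ref{main} now follow from \eqref{final}, and the
regularity in (i) from Proposition \ref{regular}.

Finally, let $Q'<Q$ and keep $N$ fixed. The positive semidefinite matrix
$AA^\star/N$ has ones on its diagonal, and contains the corresponding matrix for
$Q'$ as a principal block. Diagonalize that block. By convexity, the trace of the
$\ell$th power is at least the sum of the $\ell$th powers of the diagonal
entries. Hence $\MMM_\ell(Q)-\MMM_\ell(Q')\ge(|\FF_Q|-|\FF_{Q'}|)/N$. In the limit,
$$
M_\ell(\alpha)-M_\ell(\beta)\ge\frac3{\pi^2}\Big(\frac1\alpha-\frac1\beta\Big)
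\qquad(\alpha<\beta).
$$
This gives $C_\ell\ge1$, and Theorem \ref{main} is proved.

\section{Convergence in Wasserstein distance}\label{distribution}

In this section $Q$ is real. Fix $\alpha\in[\gamma_1,\gamma_2]$, a large $X$, and
$\eta\in[X^{-2},1]$. Put $K=1+1/\alpha$, and for $0\le t\le K$ let
$$
f_t(u)=\min\{1,\max\{0,(u-t)/\eta\}\}.
$$
All integrals in $t$ are over $[0,K]$. We write $\Var$ for total variation,
$\|\cdot\|_1$ for the trace norm, and $\LL=\log^2(2LX)$.

\subsection{Finite Gram matrices}
For a finite set $\Xi\subset\R$ let
$$
\Gamma(\Xi)=\big(s(\alpha(p-p'))\big)_{p,p'\in\Xi},\qquad
\Psi_t(\Xi)=\Tr f_t(\Gamma(\Xi)).
$$
The matrix $\Gamma(\Xi)$ is positive semidefinite. If $\Xi$ is $1$-separated,
then $(1/(p-p'))_{p\ne p'}$ has norm at most $\pi$ by Hilbert's inequality
\cite{MV}, and so $\|\Gamma(\Xi)\|\le K$.

\begin{lemma}\label{gram}
{\rm (i)} Adding a point to $\Xi$ changes $\Psi_t$ by at most $1$.

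{\rm (ii)} If the points move analytically with a parameter $\tau$, then
$\int\Var_\tau\Psi_t\,dt\le\int\|\dot\Gamma\|_1\,d\tau$. For the motion $\dot p=p$
we have $\|\dot\Gamma\|_1\le2|\Xi|$. For $\dot p=p^2$ we have
$\|\dot\Gamma\|_1\le4|\Xi|\max|p|$.

{\rm (iii)} Let $\Xi=\Xi_1\cup\Xi_2$ be $1$-separated and of diameter at most $L$,
where $L\ge1$ and $\Xi_1$ lies to the left of $\Xi_2$. Then
$\Psi_t(\Xi)-\Psi_t(\Xi_1)-\Psi_t(\Xi_2)\ll\LL$.
\end{lemma}

\begin{proof}
Part (i) follows from interlacing. For (ii), choose analytic eigenvalue branches.
Their derivatives are the diagonal entries of $\dot\Gamma$ in an orthonormal
basis, so their absolute values sum to at most $\|\dot\Gamma\|_1$. Now use
$\int f_t'(u)\,dt\le1$. If $\dot p=p$, then
$\dot\Gamma=(\cos\pi\alpha(p-p'))-\Gamma$ is a difference of two positive
semidefinite matrices of trace $|\Xi|$. If $\dot p=p^2$, the entries of this
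matrix are multiplied by $p+p'$.

For (iii), translate so that $p'<0$ on $\Xi_1$ and $\frac12\le p\le L$ on $\Xi_2$.
For $p\in[c/2,c)$, with $c=1,2,4,\dots$, the series
$$
\frac1{p-p'}=\sum_{m\ge0}\frac{(c-p)^m}{(c-p')^{m+1}}
$$
has ratio at most $\frac12$. Truncate it after $O(\log2LX)$ terms. Since
$\sin\pi\alpha(p-p')$ has rank at most two, we find that
$\Gamma(\Xi)-\Gamma(\Xi_1)\oplus\Gamma(\Xi_2)$ is the sum of a Hermitian matrix of
rank $O(\LL)$ and one of trace norm at most $\eta$. The first changes $\Tr f_t$
by $O(\LL)$, by interlacing. The second changes it by at most $1$, since $f_t$ is
$\eta^{-1}$-Lipschitz.
\end{proof}

\subsection{Telescoping and Farey dissection}
The set $\PP=Q^2(\FF_Q+\Z)$ is $1$-separated and has period $Q^2$. Define
$$
\TT_t(Q)=\lim_{L\to\infty}\frac1L\int_0^{Q^2}\Psi_t(\PP\cap[\tau,\tau+L))\,d\tau .
$$
If $f_t$ is replaced by $u^\ell$, the expression under the limit is the series
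\eqref{exacteq} with $N=\alpha Q^2$, each tuple being weighted by
$(1-Q^2\operatorname{diam}\{\theta_i\}/L)_+$. By dominated convergence and
polynomial approximation on $[0,K]$, the limit exists, and
\begin{equation}\label{thermo}
\TT_t(Q)=N\int f_t\,d\mu_{Q,N}\qquad\text{if $N=\alpha Q^2$ is an integer.}
\end{equation}
By Lemma \ref{gram}(i) we also have
$\TT_t(Q)=\lim_m m^{-1}\Psi_t(\PP\cap[0,mQ^2))$. Increasing $Q$ dilates this set
and adds points to it. Hence Lemma \ref{gram}(i),(ii) gives
\begin{equation}\label{lip}
\int|\TT_t(Q)-\TT_t(Q')|\,dt\ll X(1+|Q-Q'|)\qquad(X\le Q,Q'\le3X).
\end{equation}

Let $\Delta_{t,1}(\PP,\tau)=\Psi_t(\PP\cap[\tau,\tau+1))$. For $L=2,4,8,\dots$ let
$\Delta_{t,L}(\PP,\tau)$ be $\Psi_t(\PP\cap[\tau,\tau+L))$ minus the values of
$\Psi_t$ on the two halves of this window. Then $\Delta_{t,L}\ll\LL$, and by
telescoping
$$
\TT_t(Q)=\sum_{L=2^j}\frac1L\int_0^{Q^2}\Delta_{t,L}(\PP,\tau)\,d\tau .
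$$

We cut the integral at the mediants of consecutive Farey fractions. For
$a/q\in\FF_Q$ let $ab\equiv1\pmod q$, $x=b/q$ and $y=q/Q$. As in \cite{BZ}, a
fraction $a'/q'$ is parametrized by the coprime integers $n=a'q-aq'$ and
$m=(q'+nb)/q$. This shows that $\PP-Q^2a/q$ equals
$$
\PP(x,y):=\Big\{\frac n{y^2(m-nx)}:\ \gcd(m,n)=1,\ 0<m-nx\le\frac1y\Big\}.
$$
For all real $x$ and $0<y\le1$, this set is $1$-separated and $1$-periodic in
$x$. The neighbours of $a/q$ have $n=\pm1$ and $m$ maximal. So the two mediants
lie at $\pm\sigma_\pm/y^2$, where
$$
\sigma_\pm=\big(1+\lfloor1/y\pm x\rfloor\mp x\big)^{-1}\le y .
$$
Consequently
\begin{gather}
\TT_t(Q)=\sum_{L=2^j}\ \sum_{q\le Q}\ \sum_{\substack{b\bmod q\\(b,q)=1}}
\HH_{t,L}\Big(\frac bq,\frac qQ\Big),\label{dissect}\\
\HH_{t,L}(x,y):=\frac1{Ly^2}\int_{-\sigma_-}^{\sigma_+}
\Delta_{t,L}\big(\PP(x,y),\sigma/y^2\big)\,d\sigma .\notag
\end{gather}

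\begin{lemma}\label{variation}
Uniformly for real $x$ and $0<y,y_0\le1$, we have $\HH_{t,L}\ll\LL/(Ly)$ and
$$
\int\Var_{0\le x\le1}\HH_{t,L}\,dt\ll\frac{\LL L}y,\qquad
\int\Var_{y_0/2\le y\le y_0}\HH_{t,L}\,dt\ll\frac{\LL}{y_0}.
$$
\end{lemma}

\begin{proof}
The first bound follows from $\sigma_\pm\le y$. In each of the two ranges,
$\sigma_\pm$ and $y^{-2}$ have $O(1)$ intervals of monotonicity. So it is enough
to fix $\sigma\ll y$ and a window $\sigma/y^2+[L_1,L_2)$ with
$0\le L_1<L_2\le L$, and to show for the points of $\PP(x,y)$ in this window that
$$
\int\Var_x\Psi_t\,dt\ll L^2,\qquad\int\Var_y\Psi_t\,dt\ll L .
$$
The window contains $O(L)$ points $p$, each with $|p|\ll L+1/y$.

When $x$ varies, $\partial_xp=y^2p^2$. So $\|\partial_x\Gamma\|_1\ll L^2$ as long
as no point enters or leaves. A pair $(m,n)$ which is present has
$|n|\le y|p|\ll L$. If $n=0$ then $m=1$. If $n\ne0$, then $m-nx=n/(y^2p)$, where
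$p$ lies in the window, has the sign of $n$, and satisfies $|p|\ge|n|/y$. This
confines $m-nx$ to an interval of length at most $L$. Hence $O(L^2)$ pairs occur
for $0\le x\le1$, each during an interval of $x$. Lemma \ref{gram}(i),(ii) gives
the first claim.

When $y$ varies, $y\partial_yp=-2p$, so $\|y\partial_y\Gamma\|_1\ll L$. Each pair
is present during an interval of $y$. The pairs that occur give points of
$\PP(x,y_0/2)$ in an interval of length $4L$, so there are $O(L)$ of them. This
gives the second claim.
\end{proof}

\subsection{Riemann sums in mean square}

\begin{lemma}\label{riemann}
Let $g:\R/\Z\to[-M,M]$ have variation at most $V$. For $U\ge1$,
$$
\sum_{q\le U}\Big|\sum_{\substack{b\bmod q\\(b,q)=1}}g\Big(\frac bq\Big)
-\varphi(q)\int_0^1g\Big|^2\ll U^{1+\eps}MV .
$$
\end{lemma}

\begin{proof}
Put $r_g(d)=\sum_{b\bmod d}g(b/d)-d\int g$. By M\"obius inversion the left side is
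$\ll U^{1+\eps}\sum_{d\le U}|r_g(d)|^2/d$. It therefore suffices to show
$\sum_{d\le U}|r_g(d)|^2\ll U^{1+\eps}MV$ for all $U$.

Suppose first that $g$ is the indicator function of $k\ge1$ arcs. We claim the
bound $U^{1+\eps}k$, which is trivial unless $k\le U^2$. There are functions
$0\le g_-\le g\le g_+\le1$ with variation at most $2k$, Lipschitz constant $kU$,
and $\int(g_+-g_-)\ll1/U$. It is enough to treat $g_\pm$. We have
$\|g_\pm(\cdot+h)-g_\pm\|_2^2\le2kh\min\{1,kUh\}$. Parseval's formula with
$h=1/(4Z)$ yields
$$
\sum_{Z\le|n|<2Z}|\widehat g_\pm(n)|^2\ll\frac kZ\min\Big\{1,\frac{kU}Z\Big\}.
$$
Now $r_{g_\pm}(d)=d\sum_{n\ne0,\,d\mid n}\widehat g_\pm(n)$. By Cauchy--Schwarz and
the divisor bound,
$$
\sum_{d\le U}\Big|d\sum_{\substack{Z\le|n|<2Z\\d\mid n}}\widehat g_\pm(n)\Big|^2
\ll UZ^{1+\eps}\sum_{Z\le|n|<2Z}|\widehat g_\pm(n)|^2
\ll UkZ^\eps\min\Big\{1,\frac{kU}Z\Big\}.
$$
The claim follows from Minkowski's inequality over dyadic $Z$.

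In general write $g=-M+\int_{-M}^M\mathbf 1_{g>u}\,du$. By the coarea formula,
for almost every $u$ the set $\{g>u\}$ consists of $k(u)$ arcs, possibly
degenerate, with $\int k(u)\,du\le V$. Here $k(u)=0$ for the empty set and for
the whole circle. Apply Minkowski's inequality and
$\int_{-M}^M\sqrt{k(u)}\,du\le\sqrt{2MV}$.
\end{proof}

\subsection{Proof of Theorem \ref{wass}}
Let $\overline\HH_{t,L}(y)=\int_0^1\HH_{t,L}(x,y)\,dx$, and put
$$
c_t=\frac6{\pi^2}\sum_{L=2^j}\int_0^1\overline\HH_{t,L}(y)\,y\,dy\ll\log^2X,\qquad
\EE(Q)=\int|\TT_t(Q)-c_tQ^2|\,dt .
$$
We first show that
\begin{equation}\label{meansq}
\int_X^{3X}\EE(Q)^2\,dQ\ll X^{3+\eps}.
\end{equation}
The terms $L>X$ in \eqref{dissect} and in $c_t$ contribute $O(X^{1+\eps})$ to
$\EE(Q)$, by the first bound of Lemma \ref{variation}. Fix $L\le X$, and write
$$
\sum_{\substack{b\bmod q\\(b,q)=1}}\HH_{t,L}(b/q,y)
=\varphi(q)\overline\HH_{t,L}(y)+r_t(q,y).
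$$
We apply partial summation on each dyadic range of $q$, with
$E(u)\ll u\log(2+u)$ and the first and third bounds of Lemma \ref{variation}.
This gives
$$
\int\Big|\sum_{q\le Q}\varphi(q)\overline\HH_{t,L}\Big(\frac qQ\Big)
-\frac{6Q^2}{\pi^2}\int_0^1\overline\HH_{t,L}(y)\,y\,dy\Big|\,dt\ll X^{1+\eps}.
$$
For the remainders with $U/2<q\le U$, we use Cauchy--Schwarz and substitute
$y=q/Q$. Lemma \ref{riemann} and the first two bounds of Lemma \ref{variation}
then give
\begin{align*}
\int_X^{3X}\!\!\int\Big|\sum_{\substack{U/2<q\le U\\q\le Q}}r_t\Big(q,\frac qQ\Big)\Big|^2dt\,\frac{dQ}Q
&\ll U\int_{U/(6X)}^{\min\{1,U/X\}}\!\!\int\sum_{q\le U}|r_t(q,y)|^2\,dt\,\frac{dy}y\\
&\ll U^{2+\eps}\cdot\frac{\LL X}{LU}\cdot\frac{\LL LX}U\ll X^{2+\eps}.
\end{align*}
There are $O(\log^2X)$ pairs $(L,U)$, so \eqref{meansq} follows.

By \eqref{lip}, $\EE(Q)-\EE(Q')\ll X^{1+\eps}(1+|Q-Q'|)$. Averaging over $Q'$ in
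an interval of length $X^{1/3}$ and using \eqref{meansq}, we get
\begin{equation}\label{pointwise}
\EE(Q)\ll X^{4/3+\eps}\qquad(X\le Q\le3X).
\end{equation}
The numbers $c_t$ depend on $\alpha$ and $\eta$ but not on $X$. Keep $\eta$ fixed
and let $X\to\infty$. Then \eqref{thermo}, \eqref{pointwise} and the weak
convergence of $\mu_{Q,N}$ show that $c_t=\alpha\int f_t\,d\mu_\alpha$ for almost
every $t$.

Now take $\eta=X^{-2}$. Every probability measure $\nu$ on $[0,K]$ satisfies
$\int|\int f_t\,d\nu-\nu(t,\infty)|\,dt\le\eta$. Hence
$$
N\,W(\mu_{Q,N},\mu_\alpha)=\EE(Q)+O(1)\qquad\text{if $N=\alpha Q^2$ is an integer.}
$$
With \eqref{pointwise} this proves (i). For an integer $Q\in(X,2X]$ and
$N=\lceil\alpha Q^2\rceil$, apply the same identity at
$\sqrt{N/\alpha}\in[Q,Q+1)$. It gives
$N\,W(\mu_{Q,N},\mu_\alpha)\le\EE(Q')+O(X^{1+\eps})$ for all $Q'\in[Q,Q+1]$. The
upper bound in (ii) now follows from \eqref{meansq}.

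For the lower bound, the test function $f(t)=t$ gives
$N\,W(\mu_{Q,N},\mu_\alpha)\ge|E(Q)|-O(1)$. For large even $Q$,
$$
E(Q-1)-E(Q)=\frac3{\pi^2}(2Q-1)-\varphi(Q)\ge\frac Q{10}.
$$
Hence $\sum_{X<Q\le2X}E(Q)^2\gg X^3$, which completes the proof.

\end{document}
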